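\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rob}{\mathrm{rob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\begin{document}
\title{Robust Satisfiability of Sparse Systems of Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a system of real equations on a box keeps a root under all perturbations of a given size, when each perturbed equation may involve only its original variables. Without this restriction, the topological degree settles the question for every square system. With it, we prove that the question is undecidable already for
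\[
f_1(x,y)=f_2(y,z)=f_3(z,x)=0,\qquad (x,y,z)\in[0,1]^3,
\]
with piecewise linear or polynomial $f_i$. The robustness cannot even be approximated, and three unknowns is the least number for which this happens.

On the positive side, we find a \emph{stable range} of sparsity patterns in which the restriction has no effect. We determine exactly the square patterns for which the degree remains a complete criterion, and exactly the patterns with at most two variables per equation for which the robustness can be approximated.
\end{abstract}

\section{Introduction}

A root of a system known only approximately can be certified only if it survives the errors in the data. Franek and Kr\v c\'al \cite{FK} characterized such roots by the non-extendability of a map into a sphere. For $n$ equations on an $m$-dimensional complex they obtained an algorithm when $m\le 2n-3$, and undecidability when $m\ge 2n-2$ and $n\ge3$ is odd. Square systems, the main concern of verified numerics, lie on the good side of this threshold. For them the topological degree is a complete criterion \cite{FK,FRZ}.

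These results let the error in each equation depend on all the unknowns. Usually one knows more. If an equation describes a measured relation between $x$ and $y$, its values are uncertain, but it certainly does not involve $z$. We study what happens when this knowledge is taken into account.

\heading{Our contribution.}
The answer depends sharply on which variables occur in which equations.
\begin{enumerate}
\item The problem is \textbf{undecidable for three equations in three unknowns} (Theorem~\ref{t:undec}). So no strengthening of the degree test is complete for sparse square systems (Corollary~\ref{c:verify}).
\item There is a \textbf{stable range for sparse systems}, given by a Hall-type condition, in which sparsity can be ignored (Theorem~\ref{t:stable}). For square systems the condition is also necessary, apart from trivial cases (Theorem~\ref{t:square}).
\item With at most two variables per equation we obtain a \textbf{complete classification} (Theorem~\ref{t:binary}).
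\end{enumerate}
The undecidability in \cite{FK} rests on unstable homotopy theory and Hilbert's tenth problem \cite{CKMVW}. Ours has a different source: three plane curves can encode any finite system of inequalities between compositions of increasing functions.

\heading{The computational setting.}
Let $B=B_1\times\dots\times B_m$ be a product of nondegenerate compact intervals with rational endpoints. A \emph{pattern} is a tuple $S=(S_1,\dots,S_n)$ of nonempty sets with union $[m]=\{1,\dots,m\}$. A continuous map $f\colon B\to\R^n$ is \emph{sparse}, with pattern $S$, if each $f_i$ depends only on the variables indexed by $S_i$. We also regard $f_i$ as a function on $B_{S_i}=\prod_{j\in S_i}B_j$. For a set $I$ of equations, put $N(I)=\bigcup_{i\in I}S_i$.

All norms and distances are taken in the max-norm. An \emph{$\alpha$-perturbation} of $f$ is a continuous $g$ with $\|g-f\|\le\alpha$. Until Section~\ref{s:nonlinear}, inputs of algorithms are piecewise linear (PL), with rational vertices and values.

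\begin{definition}
The number $\rob(f)$ is the infimum of all $\alpha\ge0$ such that $f$ has an $\alpha$-perturbation without a root. For sparse $f$, the \emph{sparse robustness} $\rob_S(f)$ is the same infimum taken over sparse perturbations only. We call $\rob_S$ \emph{approximable} if an algorithm computes it to any requested precision for all PL systems with pattern $S$.
\end{definition}

Clearly $\rob(f)\le\rob_S(f)$, and both numbers are $1$-Lipschitz functions of $f$. If $S$ splits into parts with disjoint sets of variables, then $\rob_S(f)$ is the minimum over the parts. We call $S$ \emph{overdetermined} if $|N(I)|<|I|$ for some $I$. In that case $\rob_S(f)=0$ for all $f$: smooth the equations in $I$ and add generic small constants.

\heading{The algorithmic results.}

\begin{theorem}\label{t:stable}
Let $k=m-n\ge0$. Suppose that every nonempty set $I$ of equations satisfies
\begin{equation}\label{e:hall}
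N(I)=[m]\qquad\text{or}\qquad |N(I)|\ge |I|+2k+2 .
\end{equation}
Then $\rob_S(f)=\rob(f)$ for every sparse $f$. If moreover $m=n$ or some equation omits a variable, then $\rob_S(f)$ can be computed exactly, in polynomial time for fixed $n$.
\end{theorem}

Now let $m=n$, and let $S$ not be overdetermined. By Hall's theorem we may number the equations so that $i\in S_i$. The \emph{dependency digraph} has vertex set $[n]$ and an arc $j\to i$ for each $j\in S_i\setminus\{i\}$. We call a digraph \emph{strongly $2$-connected} if it is strongly connected and remains so after the deletion of any one vertex. A single vertex and a $2$-cycle qualify.

\begin{theorem}\label{t:square}
Let $S$ be square and not overdetermined. Then $\rob_S(f)=\rob(f)$ for all sparse $f$ if and only if every weakly connected component of the dependency digraph is strongly $2$-connected.
\end{theorem}

For example, the degree is a complete criterion for the five-point stencil on a planar rectangular grid. It is not complete for tridiagonal systems with at least three unknowns.

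\heading{Undecidability.}
Our main result concerns the \emph{triangle pattern} $(\{1,2\},\{2,3\},\{3,1\})$, which misses \eqref{e:hall} by one.

\begin{theorem}\label{t:undec}
From a two-counter machine one can compute a PL system $f\colon[0,1]^3\to\R^3$ with the triangle pattern $S$ such that
\begin{itemize}
\item $\rob_S(f)=0$ if the machine halts, and
\item $\rob_S(f)\ge1$ if it does not.
\end{itemize}
Hence no algorithm can always select a true statement among $\rob_S(f)>0$ and $\rob_S(f)<1$.
\end{theorem}

If all $|S_i|\le2$, we view $S$ as a multigraph on the variables. Equations in two variables are edges, and equations in one variable are loops.

\begin{theorem}\label{t:binary}
Let $|S_i|\le 2$ for all $i$. Then $\rob_S$ is approximable if and only if $S$ is overdetermined or has no cycle of length at least three.
\end{theorem}

In particular, $\rob_S$ is approximable whenever there are at most two unknowns.

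\heading{Related work.}
The closest results are those of \cite{FK} and the quasi-decision procedure of Franek, Ratschan and Zgliczynski \cite{FRZ}, both for unrestricted perturbations. Perturbations preserving a pattern were considered by Jahedi, Sauer and Yorke \cite{JSY}. They study small perturbations of generic smooth systems, where the answer is governed by the generic rank of the Jacobian. Our question is global and concerns a given system and a given error bound.

Several known ideas enter the proofs. Theorem~\ref{t:stable} uses a double-point count as in Whitney's embedding theorem. Theorem~\ref{t:undec} uses the mountain climbing argument \cite{Whi,GPY} and Conway's simulation of counter machines by Collatz-like functions \cite{Con}. It also uses a combinatorial form of the relation between positive curvature and monotone holonomy \cite{ET}, and parallel lines without accidental triangles, in the spirit of \cite{RS}. Undecidability for ordered algebraic structures is known from lattice-ordered groups \cite{GG} and from monotone interpretations of rewriting systems \cite{Zan}. We need a version that is stable under perturbation and confined to a bounded interval, and we prove it directly.

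\heading{Open problems.}
\begin{itemize}
\item We do not classify all patterns by decidability. The tridiagonal case is open even for three unknowns.
\item Is the bound $2k+2$ in \eqref{e:hall} optimal for $k>0$?
\end{itemize}

\section{Topological preliminaries}

\heading{Unrestricted perturbations.}
We use two results of Franek and Kr\v c\'al.

\begin{theorem}[{\cite[Theorem 1.2 and Section 3]{FK}}]\label{t:FK}
Let $f\colon K\to\R^n$ be a PL map on a finite complex.
\begin{enumerate}
\item For $\alpha>0$, all $\alpha$-perturbations of $f$ have a root if and only if the restriction of $f$ to $\{|f|=\alpha\}$ has no nowhere zero extension to $\{|f|\le\alpha\}$.
\item If $\dim K\le2n-3$ or $n\le2$, then $\rob(f)$ can be computed, in polynomial time for fixed $n$.
\end{enumerate}
\end{theorem}

For square systems on a box, the first part gives
\begin{equation}\label{e:degree}
\rob(f)=\sup\Big\{\min_{\partial\Omega}|f| \;:\; \Omega\subseteq B\text{ open in }\R^n,\ \deg(f,\Omega,0)\ne0\Big\},
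\end{equation}
where $\sup\emptyset=0$. Indeed, ``$\ge$'' is the homotopy invariance of the degree. For ``$\le$'', let $f$ be PL and $0<\alpha<\rob(f)$. By Hopf's extension theorem, the only obstruction to the extension lies in $H^n_c(\{|f|<\alpha\};\Z)$. It consists of the degrees of $f$ on the components that miss $\partial B$, so one of these degrees is nonzero. The formula passes to continuous $f$ by approximation.

We also use the Poincar\'e--Miranda theorem: a square system on a box has a root if each $f_i$ has opposite signs on the two facets orthogonal to the $i$th axis.

\heading{Prescribing signs.}

\begin{lemma}\label{l:sign}
Let $\phi$ be a continuous function on a box, and let $Y^+,Y^-$ be disjoint closed sets with $\phi>-\alpha$ on $Y^+$ and $\phi<\alpha$ on $Y^-$. Then some $\alpha$-perturbation of $\phi$ is positive on $Y^+$ and negative on $Y^-$.
\end{lemma}
\begin{proof}
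Take $\phi+\alpha\psi$, where $\psi$ is continuous, $|\psi|\le1$, and $\psi=\pm1$ on $Y^\pm$.
\end{proof}

\heading{Mountain climbing.}
Zero sets of perturbations need not be graphs of functions, and we need a way to straighten them. Fix $\delta>0$. A \emph{crossing path} is a polygonal path $\gamma\colon\R\to\{(s,t):|t-s|\le\delta\}$ with finitely many vertices, which comes from $s=-\infty$ and leaves to $s=+\infty$ along rays of slope $1$. Its \emph{record curve} is
\[
\bar\gamma(\theta)=\max_{\theta'\le\theta}\gamma(\theta'),
\]
with the maximum taken in each coordinate separately. It is nondecreasing and lies in the same strip. Horizontal segments of $\bar\gamma$ occur only at ordinates of vertices of $\gamma$, and vertical segments only at abscissae of vertices.

A \emph{chain} of three plane sets is a tuple $(x,y,z,x')$ such that $(x,y)$, $(y,z)$ and $(z,x')$ lie in the first, second and third set, respectively. Its \emph{sign} is the sign of $x'-x$. Crossing paths $\gamma_1,\gamma_2,\gamma_3$ are in \emph{general position} if they have no horizontal or vertical segments and
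\begin{enumerate}
\item[(G1)] for $j=1,2$, no ordinate of a vertex of $\gamma_j$ is the abscissa of a vertex of $\gamma_{j+1}$;
\item[(G2)] there is no $(y,z)\in\gamma_2$ with $y$ the ordinate of a vertex of $\gamma_1$ and $z$ the abscissa of a vertex of $\gamma_3$.
\end{enumerate}
This can be achieved for finitely many triples at once by arbitrarily small moves.

\begin{lemma}[Straightening]\label{l:record}
Let $\gamma_1,\gamma_2,\gamma_3$ be crossing paths in general position. Suppose that no chain with $|x|\le L$ has $x'=x$, and that all chains with $x=-L$ have the same sign $\sigma$. Then every chain of $\bar\gamma_1,\bar\gamma_2,\bar\gamma_3$ with $-L+6\delta\le x<L$ has sign $\sigma$.
\end{lemma}
\begin{proof}
Consider the triples of parameters that describe chains of $\gamma_1,\gamma_2,\gamma_3$. By general position, at most one of the three points of a chain is a vertex, so these triples form a $1$-manifold without boundary, closed in $\R^3$. Outside a compact set, all three points lie on the initial rays or all lie on the final rays. The manifold therefore has exactly two ends, and one component joins them. Write the chains on this component as $(x,y,z,x')(\theta)$, $\theta\in\R$, starting from the initial rays. Let $X,Y,Z,X'$ be the running maxima of these four functions. Then $(X,Y)$, $(Y,Z)$ and $(Z,X')$ trace out the three record curves.

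Fix $\theta$ with $-L+6\delta\le X(\theta)<L$. Every chain at a time $\theta'\le\theta$ with $x(\theta')\ge-L$ has sign $\sigma$, because going back in time we reach $x=-L$ without leaving $|x|\le L$. This applies when $X(\theta)$ is attained. It also applies when $X'(\theta)$ is attained, since $|x'-x|\le3\delta$. Use the first of these times if $\sigma$ is positive and the second if it is negative. In both cases $X'(\theta)-X(\theta)$ has sign $\sigma$.

It remains to show that every chain $(X_0,Y_0,Z_0,X_0')$ of the record curves occurs at some time. Let $T_j\neq\emptyset$ be the set of times at which its $j$th point occurs. If $\bar\gamma_1$ has no horizontal segment at height $Y_0$, then $T_2\subseteq T_1$. Otherwise, by (G1), $\bar\gamma_2$ has no vertical segment over $Y_0$, and $T_1\subseteq T_2$. Likewise $T_2\subseteq T_3$, unless $\bar\gamma_3$ has a vertical segment over $Z_0$. In that case $\bar\gamma_2$ has no horizontal segment at height $Z_0$, and $T_3\subseteq T_2$.

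If both exceptions occurred, $(Y_0,Z_0)$ would be the only point of $\bar\gamma_2$ with abscissa $Y_0$, and the only one with ordinate $Z_0$. Then $\gamma_2$ would first reach these two values simultaneously, contrary to (G2). In all the other cases $T_1\cap T_2\cap T_3\ne\emptyset$.
\end{proof}

\section{Decidability}

\heading{The stable range.}
We make a root-free perturbation sparse one equation at a time.

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Let $g$ have no root, let $\|g-f\|<\alpha$, and suppose that $g_1,\dots,g_{i-1}$ already involve only the permitted variables. Put $S'_j=S_j$ for $j<i$ and $S'_j=[m]$ for $j>i$. Approximate each $g_j$, $j\ne i$, by a polynomial in the variables $S'_j$, and add a small generic affine function of these variables. This preserves our assumptions. We claim that the projection $\pi\colon B\to B_{S_i}$ is now injective on
\[
Y=\{x\in B: g_j(x)=0\text{ for all }j\ne i\}.
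\]

For $S_i\subseteq T\subsetneq[m]$, consider the manifold of pairs $(x,x')\in\R^m\times\R^m$ that agree exactly in the coordinates $T$. Put $I=\{i\}\cup\{j\ne i:S'_j\subseteq T\}$. Then $N(I)\subseteq T$, so by \eqref{e:hall} the dimension of this manifold is
\[
2m-|T|\le 2n-|I|-2 .
\]
A pair in $Y\times Y$ satisfies the $2n-|I|-1$ equations
\[
g_j(x)=0\quad(j\ne i),\qquad g_j(x')=0\quad(j\notin I).
\]
For $j\notin I$ the points $x,x'$ differ in a coordinate from $S'_j$. The affine summands therefore vary all these left-hand sides independently. By parametric transversality, for generic summands there is no solution. This proves the claim.

The compact sets $Y^\pm=\pi(Y\cap\{\pm g_i\ge0\})$ are disjoint, since $g_i\ne0$ on $Y$. Lemma~\ref{l:sign}, applied to $f_i$ with a bound slightly below $\alpha$, gives a replacement for $g_i$ that involves only $S_i$ and does not vanish on $Y$. After $n$ steps $g$ is sparse. Hence $\rob_S(f)=\rob(f)$.

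If some $S_i\ne[m]$, then \eqref{e:hall} gives $m-1\ge2k+3$, that is, $m\le2n-4$. If $m=n$, then $n\le2$ or $m\le2n-3$. In either case Theorem~\ref{t:FK} computes $\rob(f)$.
\end{proof}

\heading{Square systems.}

\begin{proof}[Proof of Theorem~\ref{t:square}]
The set $N(I)$ consists of $I$ and its in-neighbours. If $N(I)\ne[n]$ and $|N(I)\setminus I|\le1$, then deleting $N(I)\setminus I$ leaves a digraph that is not strongly connected. So a strongly $2$-connected digraph satisfies \eqref{e:hall}. If there are several components of this kind, $\rob_S(f)$ is the minimum of their unrestricted robustnesses. This minimum is at most $\rob(f)$, by \eqref{e:degree} and the product formula for the degree.

For the converse we construct $f$ with $\rob(f)=0<\rob_S(f)$. Unless stated otherwise, $B_l=[-3,3]$ and $f_l=x_l$.

\emph{Case 1: some component is not strongly connected.} Choose an arc $j\to i$ with no path from $i$ to $j$. Let $I$ be the set of vertices from which $j$ can be reached, so that $N(I)=I$ and $i\notin I$. Let $\kappa(t)$ be the point of $[-2,2]$ nearest to $t$. Put
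\[
B_i=[-2,2],\qquad f_j=x_j-\kappa(x_j),\qquad f_i=1-|x_j-x_i|.
\]
The function $f_j+\epsilon(x_j-x_i)$ vanishes only where $x_j=x_i$, and there $f_i=1$. So $\rob(f)=0$. Given a sparse $1/4$-perturbation, solve the equations in $I$ by the Poincar\'e--Miranda theorem. The solution has $|x_j|\le9/4$, so $f_i(x_j,\cdot)$ takes a value $\ge3/4$ and a value $\le-1$. The same theorem, with $x_i$ between these two points, solves the remaining equations.

\emph{Case 2: some component is strongly connected, but not after deleting a vertex $c$.} Let $I$ be a strong component of what remains that has no incoming arcs there. Then $N(I)=I\cup\{c\}$. Put $J=[n]\setminus N(I)$. Choose an arc $c\to d$ with $d\in I$ and a simple path $P$ from $d$ to $c$. Write $l^-$ for the predecessor of $l$ on $P$. If $P$ meets $J$, let $e=c^-$, which lies in $J$. Otherwise let $e$ be any vertex of $J$ with an arc to $c$; one exists by strong connectivity. Put
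\[
f_d=|x_d|-|x_c|,\qquad f_c=x_{c^-},\qquad f_l=x_l-x_{l^-}\ \text{ for inner vertices $l$ of $P$}.
\]
Then enlarge $B_e$ to $[-3,7]$ and replace $f_e$ by $\min(f_e,6-x_e)$. Alter $f_c$ on $\{x_e>4\}$, by interpolation in $x_e$, so that $f_c=x_c$ for $x_e\ge5$.

The equations other than $f_d$ now force either $x_e\le3$ and $x_d=0$, or $x_e=6$ and $x_c=0$. Replacing $f_d$ by $f_d+\epsilon(x_e-4)$ removes all roots, so $\rob(f)=0$.

Suppose that $g$ is a sparse root-free $\alpha$-perturbation, with $\alpha$ small. All roots of $f$ have $x_c=x_d=0$, so no $\alpha$-perturbation has a root with $|x_c|+|x_d|\ge1$. We may therefore change $g_I=(g_l)_{l\in I}$, as a function of the variables $N(I)$, to agree with $f_I$ for $|x_c|+|x_d|\ge3/2$. After a further small change, the zero set of $g_I$ in $B_{N(I)}\cap\{|x_c|+|x_d|\le2\}$ is a compact $1$-manifold. It has four boundary points, at $(x_c,x_d)=(\pm1,\pm1)$. Let $\gamma$ be an arc joining two of them.

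If $x_d$ has opposite signs at the ends of $\gamma$, restrict $x_e$ to $[-3,3]$. Otherwise $x_c$ has opposite signs, and we restrict $x_e$ to $[5,7]$. Consider the square system
\[
F(t,x_J)=(f_c,f_J)(\gamma(t),x_J).
\]
For each $t$, the equations $f_J=0$ have a unique solution. It is nondegenerate and at distance at least $1/2$ from the boundary. There $f_c$ equals $x_d$, respectively $x_c$, up to $O(n\alpha)$. Hence $F$ has degree $\pm1$. On the boundary of its domain, $|F|$ is bounded below by a positive constant depending only on $n$. For small $\alpha$, the corresponding system formed from $g$ has a root as well. This is a root of $g$, a contradiction.
\end{proof}

\heading{Patterns without long cycles.}

\begin{proof}[Proof of Theorem~\ref{t:binary}, ``if'' part]
We may assume that $S$ is connected and not overdetermined. Then it is a tree, possibly with one loop or one doubled edge. We treat a doubled edge as a single edge $e$ with $f_e$ taking values in $\R^2$. A loop has a single endpoint.

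A \emph{scheme} assigns to each vertex $v$ and incident edge $e$ a finite union $U_{v,e}\subseteq B_v$ of nondegenerate closed intervals, such that $\bigcup_eU_{v,e}=B_v$. Its \emph{cost} is the maximum of $\rob(f_e|_Q)$ over all edges $e$ and all components $Q$ of $\prod_{v\in e}U_{v,e}$. We claim that $\rob_S(f)$ is the infimum of the costs.

If the cost is below $\alpha$, Tietze's theorem gives $\alpha$-perturbations $g_e$ with no zero on $\prod_{v\in e}U_{v,e}$. Given $x\in B$, let each vertex $v$ select an edge $e$ with $x_v\in U_{v,e}$. A tree has fewer edges than vertices, so either the loop is selected, or some edge is selected by both endpoints. Thus $x$ is not a root of $g$.

Conversely, let $g$ be a sparse root-free $\alpha$-perturbation. Hang the tree from a top vertex, which is the vertex of the loop if there is one. For a vertex $v$ and an edge $e$ going down from it, or the loop, let $E_{v,e}$ be the closed set of values of $x_v$ that extend to a solution of $g_e$ and all equations below $e$. Put $A_v=\bigcap_eE_{v,e}$, with $A_v=B_v$ at leaves. At the top $A_v=\emptyset$, so we can cover $B_v$ by sets $U_{v,e}$ disjoint from $E_{v,e}$. For $e=vw$, the function $g_e$ has no zero on $U_{v,e}\times A_w$. It therefore has none on $U_{v,e}\times U_{w,e}$ for a suitable neighbourhood $U_{w,e}$ of $A_w$. Cover the rest of $B_w$ by sets $U_{w,e'}$ disjoint from $E_{w,e'}$, and continue downwards. The resulting scheme has cost at most $\alpha$.

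Given $\epsilon$, compute $\eta$ such that moving the endpoints of the sides of $Q$ by at most $\eta$ changes $\rob(f_e|_Q)$ by at most $\epsilon$. This is possible by uniform continuity. Divide each $B_v$ into cells of length at most $\eta$. For each open cell, replace the components of $U_{v,e}$ contained in it by their convex hull. The cost grows by at most $\epsilon$, and the number of components is now computably bounded. Next move all endpoints to a computable finer grid, preserving their order and coincidences, at the expense of another $\epsilon$. There are finitely many schemes on this grid, and Theorem~\ref{t:FK} computes their costs.
\end{proof}

\section{Undecidability}

In this section, a \emph{homeomorphism} is an increasing homeomorphism of $\R$, and products denote composition. The \emph{displacement} of $a$ is $\sup_x|a(x)-x|$. A \emph{computable PL homeomorphism} is one whose restriction to any bounded rational interval is a rational PL map that can be computed.

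We encode a machine by inequalities between homeomorphisms, break these into inequalities of length three, and then draw the homeomorphisms as zero sets of $f_1,f_2,f_3$.

\heading{From machines to inequalities.}
If homeomorphisms are assigned to the letters of an alphabet, then each word in the letters and their inverses defines a homeomorphism.

\begin{lemma}\label{l:words}
From a two-counter machine one can compute a finite alphabet, a finite set $W$ of nonempty words, rationals $R\ge3$ and $\eta>0$, and for each letter $a$ a computable PL homeomorphism $a^0$ of displacement at most $2$, such that $w^0>\id$ on $(-\infty,0]$ for all $w\in W$ and the following hold.
\begin{enumerate}
\item[A.] If the machine halts, there are homeomorphisms $a^1$ of displacement at most $2$ with $a^1=a^0$ on $(-\infty,0]$ and $w^1>\id$ on $\R$ for all $w\in W$.
\item[B.] Suppose that, for some $\Delta>0$, there are homeomorphisms $a$ of displacement at most $\Delta$ with $|a-a^0|\le\eta$ on $[-R,-\eta]$ and $w>\id$ on $[-R,R\Delta]$ for all $w\in W$. Then the machine halts.
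\end{enumerate}
\end{lemma}

\begin{proof}
Following Conway \cite{Con}, encode a configuration by $p\,2^i3^j5^t$. Here $p>5$ is a prime naming the state, $i$ and $j$ are the counters, and $t$ is the number of steps made. Let $P$ be six times the product of the state primes. A step multiplies the code by a positive rational that depends only on the residue of the code modulo $P$. Use the multiplier $1$ for halting and meaningless residues. We obtain a map $G$ of the positive integers with
\[
G(r+Pt)=G(r)+Q_rt\qquad(1\le r\le P,\ t\ge0),
\]
where the $Q_r$ are positive integers. The orbit $O$ of the initial code $n_0$ is finite if and only if the machine halts.

\emph{The inequalities.} The letters are $u,b,h$ and the \emph{auxiliary} letters in the table below. Each auxiliary letter $c$ has a nondecreasing \emph{model} $\bar c\colon\Z\to\Z$. All except $d$ have a \emph{period} $(p,q)$, with $\bar c(i+p)\ge\bar c(i)+q$ for all $i$. A bracketed condition stands for $1$ if it is true and $0$ otherwise.
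\[
\begin{array}{c|l|c}
\text{letter}&\text{value of the model at }i&\text{period}\\\hline
e&i&(1,1)\\
d&i+[i=-3]&\text{none}\\
d'&i+[i\ge-3]&(1,1)\\
c_r\ \ (1\le r\le P)&G(r)+1+Q_r\lfloor(i-r-1)/P\rfloor&(P,Q_r)\\
c'_r\ \ (1\le r\le P)&r+P\lfloor(i-G(r))/Q_r\rfloor&(Q_r,P)
\end{array}
\]
We impose
\begin{align}
u&>\id,\qquad cu^p>u^qc\quad\text{for each $c$ with period $(p,q)$},\label{i1}\\
b&>e\,u^{n_0+3}\,d\,u^{-n_0-3}\,e,\label{i2}\\
b&>c_r\,b\,c'_r\qquad(1\le r\le P),\label{i3}\\
h&>e\,b\,e,\label{i4}\\
h&>e\,u^{-1}\,h\,u^4\,d'\,u^{-4}\,e,\label{i5}\\
h&>e\,h\,h\,e.\label{i6}
\end{align}
An inequality $v>v'$ contributes the word $(v')^{-1}v$ to $W$. The idea is that $u$ marks out a copy of the integers, $b$ must push each $n\in O$ to $n+1$, and $h$ must then push $1$ beyond all of $O$.

\emph{Integer solutions.} Let $\bar u(i)=i+1$. If $O$ is finite, put
\[
\bar b(i)=i+[i\in O],\qquad
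\bar h(i)=\begin{cases}i&\text{for }i\le0,\\ \max(i,1+\max O)&\text{for }i\ge1.\end{cases}
\]
These models satisfy \eqref{i2}--\eqref{i6} on $\Z$ with $\ge$ in place of $>$. This is immediate except for \eqref{i3}, since the conjugates of $\bar d$ and $\bar d'$ that occur are $i+[i=n_0]$ and $i+[i\ge1]$. For \eqref{i3}, put $t=\lfloor(i-G(r))/Q_r\rfloor$, $n=r+Pt$ and $n'=G(r)+Q_rt\le i$. If $n\notin O$, the right-hand side is $n'+1-Q_r\le i$. If $n\in O$, then $n'\in O$, and the right-hand side is $n'+1=\bar b(n')\le\bar b(i)$.

We also use the \emph{reference models}, in which $\bar b=\bar h=\id$. Whether or not $O$ is finite, they satisfy the same weak inequalities at every $i\le0$.

\emph{Real solutions.} We turn either family of models into homeomorphisms. The function $\theta(x)=\frac18\big(1+\frac{x}{1+|x|}\big)$ increases strictly and has values in $(0,\frac14)$. Put $u(x)=x+1$. For $i\in\Z$, auxiliary $c$, and $v\in\{b,h\}$, put
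\begin{align*}
c(x)&=\bar c(i)+\theta(x)&&\text{at }x=i\text{ and }x=i+\tfrac34,\\
v(x)&=\bar v(i)+\tfrac14+\theta(x)&&\text{at }x=i-\tfrac14\text{ and }x=i+\tfrac12,
\end{align*}
and interpolate linearly. The inequalities \eqref{i1} hold at the breakpoints, hence everywhere.

Every letter $a$, and also $u^{-1}$, maps $[i,i+\frac12]$ into $[\bar a(i),\bar a(i)+\frac12]$. An auxiliary letter $c$ maps $[i,i+\frac34]$ into $(\bar c(i),\bar c(i)+\frac14)$. Each of \eqref{i2}--\eqref{i6} has the form $v>v'$, where $v\in\{b,h\}$ and $v'$ begins and ends with an auxiliary letter. If the weak inequality holds at $i$, then for $x\in[i-\frac14,i+\frac34]$ we get
\[
v'(x)\le v'(i+\tfrac34)<\bar v'(i)+\tfrac14\le\bar v(i)+\tfrac14<v(x).
\]
So the reference family satisfies all the inequalities on $(-\infty,0]$. If $O$ is finite, the other family satisfies them on $\R$. The two families agree on $(-\infty,0]$, and so do their inverses.

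\emph{Bounding the displacement.} For either family, let $\mu$ be the pointwise maximum of all the letters and their inverses. Then $\mu(x)\ge x+1$, and $\mu^{-1}$ is the corresponding minimum. Put $t_j=\mu^j(0)$. Let $\varphi$ send $t_j$ to $j$ and be linear in between. Every letter maps $[t_j,t_{j+1}]$ into $[t_{j-1},t_{j+2}]$, so $\varphi a\varphi^{-1}$ has displacement at most $2$. The numbers $t_j$ with $j\le1$ are the same for both families. The conjugated families therefore still agree on $(-\infty,0]$. We call them $a^0$ (the reference family) and $a^1$. This proves A.

\emph{Choice of $R$ and $\eta$.} For each auxiliary $c$ choose an integer $i_c<0$ with $\bar c(i_c)<0$. Take $i_c=-3$ for $e,d,d'$. Take $i_c\equiv r+1\pmod P$ for $c_r$, and $i_c\equiv G(r)\pmod{Q_r}$ for $c'_r$. For any assignment of homeomorphisms write $x_i=u^i(0)$. The family $a^0$ has $x_i=\varphi(i)$ and satisfies
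\begin{equation}\label{e:seed}
c(x_{i_c})>x_{\bar c(i_c)}\qquad\text{for all auxiliary }c.
\end{equation}
These are finitely many strict inequalities, and they involve the letters only near finitely many negative points. We can thus compute $R\ge n_0+2$ and $\eta>0$ such that every family $\eta$-close to $a^0$ on $[-R,-\eta]$ satisfies \eqref{e:seed} and has all $x_{i_c}>-R$.

\emph{Proof of B.} Since $u>\id$ on $[-R,R\Delta]$, there is an $N$ such that, for $i\ge0$, we have $x_i\le R\Delta$ exactly when $i\le N$. All the inequalities hold at $x_i$ for $\min_ci_c\le i\le N$. Since $x_i\le i\Delta$ for $i\ge0$, we have $N\ge n_0+1$.

By induction from \eqref{e:seed} and \eqref{i1}, a letter $c$ with period $(p,q)$ satisfies
\begin{equation}\label{e:aux}
c(x_i)\ge x_{\bar c(i)}\qquad\text{for } i_c\le i\le N,\quad i\equiv i_c\pmod p.
\end{equation}
We show that every $n\in O$ satisfies
\begin{equation}\label{e:orbit}
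n+1\le N\qquad\text{and}\qquad b(x_n)\ge x_{n+1}.
\end{equation}
For $n_0$ this follows from \eqref{i2}, \eqref{e:seed} and \eqref{e:aux}. Assume it for $n=r+Pt$, and let $n'=G(n)$.

By \eqref{i4}, $h(x_n)\ge x_{n+1}$. Downward induction with \eqref{i5} gives $h(x_i)\ge x_{i+1}$ for all $1\le i\le n$. Repeated use of \eqref{i6} at $x_1$ then gives $h(x_1)\ge x_{n+1}$. Therefore
\[
x_{n+1}\le x_1+\Delta\le2\Delta,\qquad x_{n'+1}\le c_r(x_{n+1})\le3\Delta .
\]
So $n'+1\le N$. Finally, \eqref{i3} and \eqref{e:aux} give
\[
b(x_{n'})>c_r\,b\,c'_r(x_{n'})\ge c_r\,b(x_n)\ge c_r(x_{n+1})\ge x_{n'+1}.
\]
This proves \eqref{e:orbit}. Hence $O$ is finite and the machine halts.
\end{proof}

\heading{From inequalities to triangles.}
Take a bouquet of loops, one for each letter, each made of three edges. Attach a disc along each word $w\in W$. Triangulate each disc using a ring of new vertices and a central vertex, so that the result is a simplicial complex. Let $K$ be its barycentric subdivision. Colour the barycentres of vertices, edges and triangles by $1,2,3$, respectively. Adjacent vertices of $K$ have different colours, and any three pairwise adjacent vertices span a triangle. Each triangle lies in one disc and inherits its orientation. Each loop now has six edges, the first going from colour $1$ to colour $2$.

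A \emph{connection} $\tau$ assigns a homeomorphism $\tau_{pq}$ to each directed edge, with $\tau_{qp}=\tau_{pq}^{-1}$. The \emph{holonomy} of an edge path is the composition along it. The holonomies of the loops assign homeomorphisms to the letters. We attach the discs so that the boundary of the disc of $w$ has holonomy $w$. A triangle is \emph{positive at $x$} if the holonomy of its oriented boundary, based at its vertex of colour $1$, moves $x$ to the right.

\begin{lemma}\label{l:connection}
One can compute an integer $D\ge2$ with the following properties.
\begin{enumerate}
\item If a connection has displacements at most $\delta$, and all triangles are positive on $[x-D\delta,x+D\delta]$, then $w(x)>x$ for all $w\in W$.
\item Every assignment $\mathbf a$ of homeomorphisms of displacement at most $2$ to the letters determines a connection $\tau[\mathbf a]$ with displacements at most $D$. It equals $a$ on the first edge of the loop of $a$, and $\id$ on the other five. Its values at $x$ depend only on the restriction of $\mathbf a$ to $[x-D,x+D]$. If $w>\id$ on this interval for all $w\in W$, then all triangles are positive at $x$. If $\mathbf a$ is computable PL, so is $\tau[\mathbf a]$.
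\end{enumerate}
\end{lemma}

\begin{proof}
Consider one disc, before attaching, and let $k$ be its number of triangles. The fundamental group of its $1$-skeleton has a free basis $\ell_1,\dots,\ell_k$ consisting of conjugates of the oriented triangle boundaries, one for each triangle, whose concatenation is the boundary loop. This is the usual basis for a disc with $k$ punctures. Fix edge paths representing it. A conjugate of a map that moves points to the right does the same, and so does a product of such maps. Along a path with at most $D$ edges a point moves by at most $D\delta$. This proves the first part.

For the second part, put $w_j=\id+\frac jk(w-\id)$ for $0\le j\le k$. We prescribe the holonomy $w_jw_{j-1}^{-1}$ for $\ell_j$. This map moves $w_{j-1}(y)$ to the right whenever $w(y)>y$. Choose a spanning tree of the disc containing all boundary edges but one. Give its boundary edges their required values and its other edges the identity. The prescribed holonomies determine the values on all remaining edges. Their product is $w$, so the last boundary edge also receives its required value. The connections on the different discs therefore fit together.

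Every edge map, and every conjugating map, is a fixed word in the letters and the $w_j$. These have computably bounded displacement, so all the assertions hold for a computable $D$.
\end{proof}

\heading{From triangles to three equations.}

\begin{proof}[Proof of Theorem~\ref{t:undec}]
Apply Lemmas~\ref{l:words} and~\ref{l:connection}, and let $\tau^0=\tau[\mathbf a^0]$. All its triangles are positive on $(-\infty,-D]$. Put
\[
\delta=D+1,\qquad\Delta=6\delta,\qquad M=R\Delta+D\delta,\qquad L=M+6\delta .
\]
Direct each edge from colour $i$ to colour $i+1$, with colours taken modulo $3$. Let $p,q,r$ be the vertices of a triangle, of colours $1,2,3$. Put $\sigma_{pqr}=+$ if this order agrees with its orientation, and $\sigma_{pqr}=-$ otherwise. The triangle is positive at $x$ exactly when $\tau_{rp}\tau_{qr}\tau_{pq}(x)-x$ has sign $\sigma_{pqr}$.

\emph{The system.} Number the vertices of $K$, and give the $j$th vertex $p$ the offset $\lambda_p=10\delta\cdot3^j$. Every nontrivial combination of offsets with coefficients in $\{-1,0,1\}$ has absolute value at least $10\delta$. For an edge $pq$ from colour $i$ to colour $i+1$, introduce \emph{local coordinates}
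\[
s=x_i-\lambda_p,\qquad t=x_{i+1}-\lambda_q
\]
in the $(x_i,x_{i+1})$-plane. The \emph{strip} of $pq$ is $\{|t-s|\le\delta\}$. Different strips in one plane are disjoint.

Suppose that the three projections of a point of $\R^3$ lie in the strips of $pq$, $q'r$ and $r'p'$. Adding the three inequalities gives
\[
|\lambda_p-\lambda_{p'}+\lambda_{q'}-\lambda_q+\lambda_{r'}-\lambda_r|\le3\delta .
\]
Hence $p=p'$, $q=q'$ and $r=r'$, and the three edges bound a triangle of $K$.

Put $\beta_{pq}=0$ for the first edge of each loop, $\beta_{pq}=+\infty$ for the other edges of the loops, and $\beta_{pq}=-D$ for all remaining edges. Inside the strip of $pq$ define the \emph{channel}
\[
Z_{pq}=\{s\le\beta_{pq},\ t=\tau^0_{pq}(s)\}\ \cup\ \{s\ge\beta_{pq},\ |t-s|\le D\}.
\]
It is a curve on the left and, unless $\beta_{pq}=+\infty$, a band on the right. It separates the plane into a lower and an upper part. Let $Z_i$ be the union of the channels in the $(x_i,x_{i+1})$-plane. Define
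\[
f_i=\pm\rho^{-1}\operatorname{dist}(\,\cdot\,,Z_i),
\]
with the sign $+$ at points that have an even number of channels below them. Here $\rho<1/8$ is a positive rational, so small that the following hold.
\begin{enumerate}
\item[(a)] For each triangle $pqr$, every chain with $x=-L$ of the $4\rho$-neighbourhoods of the graphs of $\tau^0_{pq},\tau^0_{qr},\tau^0_{rp}$ has sign $\sigma_{pqr}$.
\item[(b)] Let $\tau$ be a connection such that, for each edge $pq$ of the loops, the graph of $\tau_{pq}$ over $[-M,\min(M,\beta_{pq}-5\rho)]$ lies within $4\rho$ of the graph of $\tau^0_{pq}$. Then its loop holonomies satisfy $|a-a^0|\le\eta$ on $[-R,-\eta]$.
\end{enumerate}
Such a $\rho$ can be computed, since $\tau^0$ is computable PL and its triangles are positive at $-L$. For $B$ take a cube whose coordinate projections contain all the parallelograms
\[
\Pi_{pq}=\{|s|\le L+3\delta,\ |t-s|\le\delta\}.
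\]
Since distances are measured in the max-norm, $f$ is a rational PL system on $B$, and it can be computed. Rescaling $B$ to $[0,1]^3$ does not affect the robustness.

\emph{If the machine halts, then $\rob_S(f)=0$.} Let $\tau^1=\tau[\mathbf a^1]$. By Lemma~\ref{l:words}A and Lemma~\ref{l:connection}, all its triangles are positive everywhere, and the graph of $\tau^1_{pq}$ lies in $Z_{pq}$. In the $(x_i,x_{i+1})$-plane put
\[
\psi_i=\prod_{pq}\big(\tau^1_{pq}(s)-t\big),
\]
where $pq$ runs over the edges from colour $i$ to colour $i+1$, and each factor uses its own local coordinates. Wherever $f_i\neq0$, the functions $f_i$ and $\psi_i$ have the same sign. So for every $\epsilon>0$ the zero set of $f_i+\epsilon\psi_i$ is the union of the graphs. A root of $f+\epsilon\psi$ would give a triangle of $K$ whose holonomy has a fixed point, and there is none.

\emph{If $\rob_S(f)<1$, then the machine halts.} Let $g$ be a sparse root-free $1$-perturbation. After a small change, $g$ is a sparse root-free PL $2$-perturbation whose zero set in each $\Pi_{pq}$ is a $1$-manifold transverse to the boundary. These zeros lie within $2\rho$ of $Z_{pq}$. On the upper and lower sides of $\Pi_{pq}$ the distance to the channels is at least $1/2$, so $g_i$ has opposite signs there. The zero set thus has an odd number of endpoints on the left side. It therefore contains an arc from the left side to the right side.

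Extend each such arc by two rays to a crossing path $\gamma_{pq}$, in local coordinates. For a triangle $pqr$, a chain of $\gamma_{pq},\gamma_{qr},\gamma_{rp}$ with $|x|\le L$ uses only the arcs. It cannot have $x'=x$, since this would be a root of $g$. By compactness, this remains true after we move the paths slightly into general position. We keep the arcs within $3\rho$ of their channels.

Chains with $x=-L$ lie far to the left of all the thresholds $\beta$, so by (a) they have sign $\sigma_{pqr}$. By Lemma~\ref{l:record}, every chain of the record curves with $|x|\le M$ has sign $\sigma_{pqr}$. Apply to all record curves the linear map
\[
(s,t)\mapsto\big((1-\nu)s+\nu t,\ \nu s+(1-\nu)t\big)
\]
with a small $\nu>0$. It maps the strip into itself, moves its points by at most $\nu\delta$, and turns each record curve into the graph of a homeomorphism $\tau_{pq}$. By compactness, the signs of chains with $|x|\le M$ persist for small $\nu$. We obtain a connection with displacements at most $\delta$ whose triangles are all positive on $[-M,M]$.

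Its loop holonomies $a$ have displacement at most $\Delta$. By Lemma~\ref{l:connection}, they satisfy $w>\id$ on $[-R\Delta,R\Delta]$ for all $w\in W$.

It remains to compare them with $a^0$. To the left of $\beta_{pq}-3\rho$, the arc of $\gamma_{pq}$ lies in the $3\rho$-neighbourhood of the graph of $\tau^0_{pq}$. This neighbourhood is
\[
\{\tau^0_{pq}(s-3\rho)-3\rho\le t\le\tau^0_{pq}(s+3\rho)+3\rho\},
\]
and it is closed under coordinatewise maxima. The initial ray does not affect the record curve over $[-M,M]$. So for small $\nu$ the hypothesis of (b) holds, and $|a-a^0|\le\eta$ on $[-R,-\eta]$. By Lemma~\ref{l:words}B, the machine halts.

The last assertion of the theorem follows from the undecidability of halting for two-counter machines \cite{Min}.
\end{proof}

\heading{Longer cycles.}

\begin{proof}[Proof of Theorem~\ref{t:binary}, ``only if'' part]
We first show how to lengthen a cycle. Let $f$ be a PL system on a cycle $S$, with an equation $f_i(z,x)$, where $x\in[0,1]$. Extend $f_i$ to $x\in[-1,2]$, constantly in $x$ outside $[0,1]$. Introduce a new variable $x'\in[-1,2]$, and replace $f_i$ by the two equations
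\[
f_i(z,x')=0,\qquad C(x'-x)=0 .
\]
Call the result $f'$ and its pattern $S'$. Leaving the second equation unperturbed shows that $\rob_{S'}(f')\le\rob_S(f)$.

Conversely, take a sparse root-free $\alpha$-perturbation of $f'$ with $\alpha\le1$. Write $g(z,x')$ and $\chi(x',x)$ for its two new equations. Choose $C>1$ so large that $f_i$ varies by at most $\epsilon$ when $x$ changes by $1/C$. The function $\chi(\cdot,x)$ has degree $1$ on $(-1,2)$, and its zeros lie within $1/C$ of $x$.

Let $Y$ be the compact set of pairs $(z,x)$ that extend to a solution of all the other perturbed equations. For $(z,x)\in Y$, the functions $g(z,\cdot)$ and $\chi(\cdot,x)$ have no common zero. The degree of $\chi(\cdot,x)$ on $\{g(z,\cdot)>0\}$ is therefore defined and locally constant on $Y$. Let $Y^+$ be the set where it is nonzero, and $Y^-$ the rest of $Y$. On $Y^+$ some zero of $\chi$ has $g>0$, so $f_i>-\alpha-\epsilon$. On $Y^-$ some zero has $g<0$, so $f_i<\alpha+\epsilon$. Lemma~\ref{l:sign} gives a sparse root-free $(\alpha+\epsilon)$-perturbation of $f$. Hence
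\[
\rob_{S'}(f')\ge\min(1,\rob_S(f))-\epsilon .
\]
Taking $\epsilon=1/2$ and doubling $f'$, we see by induction that Theorem~\ref{t:undec} holds for every cycle of length at least three.

Finally, let $S$ contain such a cycle and not be overdetermined. Match the equations to distinct variables that occur in them. The equations of the cycle use up the variables of the cycle. Put the system above on the cycle. For each other equation, matched to $x_j\in[0,1]$, take $4x_j-2$. By the Poincar\'e--Miranda theorem, any $1$-perturbation of these extra equations has a solution for all values of the cycle variables. The gap between $0$ and $1$ is therefore preserved.
\end{proof}

\section{Nonlinear functions}\label{s:nonlinear}

Since $\rob_S$ is $1$-Lipschitz, the results pass to other classes of functions. In the positive cases, $\rob_S(f)$ can be approximated for every $f$ whose components can be effectively and uniformly approximated by PL functions of their own variables.

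In the other direction, multiply the system of Theorem~\ref{t:undec} by a large constant and approximate its components by Bernstein polynomials. It follows that, for any fixed $C>1$, no algorithm distinguishes $\rob_S(f)<1$ from $\rob_S(f)>C$ for three bivariate rational polynomials on $[0,1]^3$.

There is also a consequence for verified computation. A \emph{verifier} for a pattern $S$ is an algorithm that accesses a sparse system only by requesting sparse PL approximations of chosen precisions, and that halts only if the system has a root. By \eqref{e:degree}, for square systems there is a verifier that halts whenever $\rob(f)>0$; compare \cite{FRZ}. For the strongly $2$-connected patterns of Theorem~\ref{t:square}, it thus halts whenever $\rob_S(f)>0$. For the triangle, no verifier can achieve this.

\begin{corollary}\label{c:verify}
Every verifier for the triangle pattern fails to halt on some rational PL system with $\rob_S(f)\ge1$.
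\end{corollary}
\begin{proof}
Run the verifier on the system $f$ of Theorem~\ref{t:undec}, answering each request by $f$ itself. A halting run makes finitely many requests, so it is also a valid run for all sparse systems sufficiently close to $f$. Hence it implies $\rob_S(f)>0$. If the verifier halted whenever $\rob_S(f)\ge1$, it would halt exactly for the non-halting machines. These do not form a recursively enumerable set.
\end{proof}

\end{document}
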